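\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A Short Proof for Products of Differences over Arbitrary Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhi, sharpening a theorem of Murphy and Petridis, showed that $(A-A)(A-A)$ contains more than half of $\F_q$ whenever $\abs A\ge Cq^{2/3-1/1689}$. We give a short proof. Its starting point is that a counterexample must itself have a small difference set, so the Balog--Szemer\'edi--Gowers theorem is not needed. No sum--product estimate or incidence theorem is quoted: the only outside inputs are the Pl\"unnecke--Ruzsa inequalities and Weil's bound for Kloosterman sums. The argument also gives a better exponent and an explicit constant. For every prime power $q$,
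\[
\abs A\ge 2q^{81/122}=2q^{2/3-1/366}
\quad\Longrightarrow\quad
\abs{(A-A)(A-A)}>\frac q2.
\]
\end{abstract}

\section{Introduction}

Let $A$ be a subset of the finite field $\F_q$. We ask how large $A$ must be to ensure that
\[
(A-A)(A-A)=\{(a-b)(c-d):a,b,c,d\in A\}
\]
occupies more than half of the field. The question belongs to the sum--product theory that grew out of the work of Bourgain, Katz, and Tao \cite{BKT}.

Using Kloosterman sums, Hart, Iosevich, and Solymosi \cite[Theorem~1.4]{HIS} showed that this set is all of $\F_q$ once $\abs A>Cq^{3/4}$. A positive proportion is already reached at the scale $q^{2/3}$, by a result of Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite[Corollary~1.8]{BennettEtAl}. For prime $q$, the exponent was reduced to $5/8$ by Petridis \cite{PetridisPrime} and then to $3/5$ by Murphy, Petridis, Roche--Newton, Rudnev, and Shkredov \cite[Theorem~27]{MPRRS}.

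For general $q$, there is a near-counterexample at the exponent $2/3$. A two-dimensional space $V$ over a subfield of order $q^{1/3}$ has $q^{2/3}$ elements, and $(V-V)(V-V)=VV$ has only $(1/2+o(1))q$. Murphy and Petridis \cite[Theorem~A]{MurphyPetridis} reached every exponent above $2/3-1/13542$ by reducing the problem to large subsets of such planes. Zhi \cite[Theorem~1.1]{Zhi} made the reduction more efficient and obtained the sufficient condition $\abs A\ge Cq^{375/563}$. We give a much shorter reduction, which proves the following.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power. If $A\subseteq\F_q$ and
\[
\abs A\ge 2q^{81/122},
\]
then
\[
\abs{(A-A)(A-A)}>\frac q2.
\]
\end{theorem}

Because
\[
\frac{81}{122}=\frac23-\frac1{366}<\frac23-\frac1{1689}=\frac{375}{563},
\]
this contains Zhi's theorem, with $C=2$.

Both earlier proofs start by counting solutions of $(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)$. An excess of solutions gives information only about additive energies, and most of the effort goes into converting it into information about sumsets. In \cite{Zhi} the route to the plane passes through three extractions of Balog--Szemer\'edi--Gowers type \cite{ReiherSchoen}, a dyadic decomposition, Mohammadi's difference--ratio estimate \cite{Mohammadi}, and Vinh's incidence theorem \cite{Vinh}.

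We avoid the conversion by counting something else. Put $D=A-A$ and suppose that $\abs{DD}\le q/2$. We count solutions of
\[
y(a-b)=y'(c-d),
\]
where $y,y'$ range, \emph{without multiplicity}, over a subset $Y$ of $D\setminus\{0\}$. The choice $Y=D\setminus\{0\}$ gives at once
\[
\abs{A-A}\le K\abs A,
\qquad K=\frac{q^2}{\abs A^3},
\]
and $K$ is at most a small power of $q$. Taking $Y$ inside a translate of $A$ then gives many $\xi$ for which $A-\xi A$ is small. A pigeonhole argument places these $\xi$ in a subfield and bounds its order from both sides, so the order must be $q^{1/3}$. Orthogonality produces the plane.

What is new is the use of this count to obtain small doubling for $A$ itself, and the short route that results. The individual techniques are known. The count is a form of the standard second-moment estimate for $x(y+z)$; see \cite{MurphyPetridisIdentity}, where a variable ranging over $A-A$ is also used for distance sets. The construction of the subfield is the usual pivot argument; compare \cite{BKT}, \cite[Section~2.8]{TaoVu}, \cite{TaoRings}, and \cite[Theorem~D]{MurphyPetridis}. The passage to the plane follows \cite[Lemma~3.7]{Zhi}, and the treatment of the plane is due to Murphy and Petridis \cite[Theorem~E]{MurphyPetridis}. All of these steps are proved in full below.

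Section~\ref{sec:prelim} states the two classical inputs and deals with subsets of planes. Section~\ref{sec:structure} determines the structure of a counterexample, and Section~\ref{sec:mainproof} derives the contradiction.

\section{Preliminaries and subsets of planes}\label{sec:prelim}

We use the Cauchy--Schwarz inequality in the following form: a map $f$ on a finite nonempty set $\Omega$ satisfies
\begin{equation}\label{eq:CS}
\#\{(x,x')\in\Omega^2:f(x)=f(x')\}\ge\frac{\abs\Omega^2}{\abs{f(\Omega)}}.
\end{equation}

\begin{lemma}[Pl\"unnecke--Ruzsa inequalities]\label{lem:PR}
For finite nonempty subsets $Y_1,Y_2,Y_3,Z$ of an abelian group,
\begin{align}
\abs Z\,\abs{Y_1-Y_2}&\le\abs{Y_1-Z}\,\abs{Y_2-Z},\label{eq:triangle}\\
\abs Z^2\,\abs{Y_1+Y_2-Y_3}&\le\abs{Y_1-Z}\,\abs{Y_2-Z}\,\abs{Y_3-Z}.\label{eq:PR}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:triangle} is Ruzsa's triangle inequality \cite[Theorem~1.8.1]{Ruzsa}. Pl\"unnecke's inequality for different summands \cite[Theorem~1.6.1]{Ruzsa} gives a nonempty $Z'\subseteq Z$ with
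\[
\abs{Y_1+Y_2-Z'}\le\frac{\abs{Y_1-Z}\,\abs{Y_2-Z}}{\abs Z^2}\,\abs{Z'}.
\]
Applying \eqref{eq:triangle} to $Y_1+Y_2$, $Y_3$ and $Z'$ yields \eqref{eq:PR}.
\end{proof}

\begin{lemma}[Weil's bound {\cite[Theorem~5.45]{LN}}]\label{lem:Weil}
Let $\chi$ be a nontrivial additive character of a finite field $G$. If $u,u'\in G$ are not both zero, then
\[
\Bigl|\sum_{x\in G^\ast}\chi(ux+u'/x)\Bigr|\le2\abs G^{1/2}.
\]
\end{lemma}

Up to the constant, the next lemma is \cite[Theorem~E]{MurphyPetridis}. Its character-sum step comes from \cite{HIS}.

\begin{lemma}[Large subsets of a plane]\label{lem:plane}
Let $G$ be a subfield of $\F_q$ of order $s=q^{1/3}$, and let $V\subseteq\F_q$ be a two-dimensional $G$-subspace. If $A_0\subseteq V$ and $\abs{A_0}>2s^{7/4}$, then $\abs{(A_0-A_0)(A_0-A_0)}>q/2$.
\end{lemma}

\begin{proof}
Let $v_1,v_2\in V$ be nonzero. One of the $s$ cosets of $Gv_i$ in $V$ contains more than $2s^{3/4}$ points of $A_0$. Hence there are sets $T_i\subseteq G$ with $\abs{T_i}>2s^{3/4}$ and $(T_i-T_i)v_i\subseteq A_0-A_0$. Fix a nontrivial additive character $\chi$ of $G$ and put $P_i(u)=\abs{\sum_{x\in T_i}\chi(ux)}^2$, so that $\sum_{u\in G}P_i(u)=s\abs{T_i}$. The number of ways to write $x$ as a difference of two elements of $T_i$ is $r_i(x)=s^{-1}\sum_uP_i(u)\chi(ux)$. By Lemma~\ref{lem:Weil},
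\begin{align*}
\sum_{x\in G^\ast}r_1(x)r_2(1/x)
&=\frac1{s^2}\sum_{u,u'\in G}P_1(u)P_2(u')\sum_{x\in G^\ast}\chi(ux+u'/x)\\
&\ge\frac{s-1}{s^2}\abs{T_1}^2\abs{T_2}^2-2s^{1/2}\abs{T_1}\abs{T_2}.
\end{align*}
This is positive, since $\abs{T_1}\abs{T_2}>4s^{3/2}$. So for some $x$, both factors of $v_1v_2=(xv_1)(x^{-1}v_2)$ lie in $A_0-A_0$. Therefore $(A_0-A_0)(A_0-A_0)=VV$.

To count $VV$, dilate so that $V=G+G\theta$ with $\theta\notin G$. As $[\F_q:G]=3$ is prime, $1,\theta,\theta^2$ are linearly independent over $G$. Thus $VV$ contains the $s^2$ elements of $V$ and a further $(s-1)\binom{s+1}2$ distinct elements $\lambda(\theta-\alpha)(\theta-\beta)$, with $\lambda\in G^\ast$ and $\alpha,\beta\in G$. The total is $s^2+(s^3-s)/2>q/2$.
\end{proof}

\section{The structure of a counterexample}\label{sec:structure}

In this section $A\subseteq\F_q$ has $n\ge2$ elements, $D=A-A$, and we assume that
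\begin{equation}\label{eq:standing}
0\in A,\qquad \abs{DD}\le\frac q2.
\end{equation}
Put
\[
Q=\frac qn,\qquad K=\frac{q^2}{n^3},
\qquad\text{so that}\qquad
n=\frac{Q^2}K,\qquad q=\frac{Q^3}K.
\]
For a fixed nontrivial additive character $\psi$ of $\F_q$ and $t,\xi\in\F_q$, define
\[
\phi(t)=\Bigl|\frac1n\sum_{a\in A}\psi(ta)\Bigr|^2,
\qquad
w(\xi)=\sum_{t\ne0}\phi(t)\phi(\xi t).
\]
We have $0\le\phi\le\phi(0)=1$, and $\sum_t\phi(t)=Q$ by Parseval's identity. Consequently
\begin{equation}\label{eq:w}
0\le w(\xi)\le Q,
\qquad
\sum_{\xi\in\F_q}w(\xi)=Q(Q-1)\le Q^2-1.
\end{equation}
By orthogonality, for every $\xi\in\F_q$,
\begin{equation}\label{eq:energy}
\#\{(a,b,c,d)\in A^4:a-b=\xi(c-d)\}=\frac{n^4}q\bigl(1+w(\xi)\bigr).
\end{equation}

\subsection*{Small doubling and popular dilates}

Let
\[
X=\Bigl\{\xi\in\F_q^\ast:\abs{A\cap\xi A}\ge\frac n{8K}\Bigr\}.
\]

\begin{lemma}[Doubling and dilates]\label{lem:key}
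We have $\abs{A-A}\le Kn$, and in particular $K\ge1$. Moreover,
\begin{equation}\label{eq:X}
\sum_{\xi\in X}w(\xi)\ge\frac n8,
\qquad
\abs X\ge\frac Q{8K}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y\subseteq D\setminus\{0\}$ be nonempty. The map $(y,a,b)\mapsto y(a-b)$ sends $Y\times A^2$ into $DD$. So \eqref{eq:CS}, \eqref{eq:standing} and \eqref{eq:energy} give
\[
\frac{n^4}q\sum_{y,y'\in Y}\bigl(1+w(y'/y)\bigr)\ge\frac{\abs Y^2n^4}{q/2},
\]
that is,
\begin{equation}\label{eq:key}
\sum_{y,y'\in Y}w(y'/y)\ge\abs Y^2.
\end{equation}

First take $Y=D\setminus\{0\}$. For each $y$, the sum over $y'$ is at most $Q^2-1$ by \eqref{eq:w}. Hence $\abs D=\abs Y+1\le Q^2=Kn$.

Next take $Y=A\setminus\{0\}$, which lies in $D$ because $0\in A$. Each $\xi\ne0$ occurs as $y'/y$ at most $\abs{A\cap\xi A}$ times. Splitting \eqref{eq:key} according to whether $\xi\in X$, we get
\[
\frac{n^2}4\le(n-1)^2\le n\sum_{\xi\in X}w(\xi)+\frac n{8K}\,Q^2
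=n\sum_{\xi\in X}w(\xi)+\frac{n^2}8.
\]
This is the first bound in \eqref{eq:X}. The second follows from $w\le Q$ and $n/Q=Q/K$.
\end{proof}

\subsection*{The subfield}

For $\xi\in\F_q$ put
\[
N(\xi)=\frac{K\abs{A-\xi A}}n\ge1,
\qquad\text{and let}\qquad M=8K^4.
\]
The factor $K$ is included so that the same rule holds for sums and for products.

\begin{lemma}[Sums of dilates]\label{lem:N}
The function $N$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Each of $N(\xi+\eta)$, $N(\xi-\eta)$, $N(\xi\eta)$ is at most $N(\xi)N(\eta)$, and $N(1/\xi)=N(\xi)$ for $\xi\ne0$.
\item $N(\xi)\le M$ for all $\xi\in X\cup\{0\}$.
\item If $0<T\le KQ/2$, then at most $2TQ/K$ elements $\xi\in\F_q$ satisfy $N(\xi)\le T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(\xi+\eta)A-A\subseteq\xi A+\eta A-A$ and $A-(\xi-\eta)A\subseteq A+\eta A-\xi A$. By \eqref{eq:PR} with $Z=A$ and Lemma~\ref{lem:key}, these sets have size at most
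\[
\frac{\abs{A-A}\,\abs{A-\xi A}\,\abs{A-\eta A}}{n^2}\le\frac nK\,N(\xi)N(\eta).
\]
The bound for products is trivial if $\xi=0$. Otherwise \eqref{eq:triangle} with $Z=\xi A$ gives $n\abs{A-\xi\eta A}\le\abs{A-\xi A}\,\abs{A-\eta A}$, which suffices because $K\ge1$. Finally, $\abs{A-\xi^{-1}A}=\abs{\xi A-A}$.

(ii) Clearly $N(0)=K\le M$. For $\xi\in X$, apply \eqref{eq:triangle} with $Z=A\cap\xi A$ to obtain
\[
\abs{A-\xi A}\le\frac{\abs{A-A}^2}{\abs{A\cap\xi A}}\le8K^3n.
\]

(iii) Suppose $N(\xi)\le T$. Applying \eqref{eq:CS} to the map $(a,c)\mapsto a-\xi c$ on $A^2$ and using \eqref{eq:energy}, we find
\[
1+w(\xi)\ge\frac q{\abs{A-\xi A}}\ge\frac{KQ}T\ge2.
\]
Thus $w(\xi)\ge KQ/(2T)$, and the claim follows from \eqref{eq:w}.
\end{proof}

\begin{proposition}[A subfield of index three]\label{prop:field}
If $Q>2^{37}K^{41}$, then $X$ is contained in a subfield $G$ of order $q^{1/3}$.
\end{proposition}

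\begin{proof}
The hypothesis says that $Q>128KM^{10}$, so Lemma~\ref{lem:N}(iii) applies to every $T\le M^{10}$. Let $B=X\cup\{0\}$ and
\[
G=\Bigl\{\frac{b_1-b_2}{b_3-b_4}:b_1,b_2,b_3,b_4\in B,\ b_3\ne b_4\Bigr\}.
\]
Since $0,1\in B$, we have $B\subseteq G$. By Lemma~\ref{lem:N}(i) and (ii), $N\le M^4$ on $G$.

Let $\xi$ be the sum, difference or product of two elements of $G$. Then $N(\xi)\le M^8$, so $N\le M^{10}$ on $B+\xi B$. By Lemma~\ref{lem:N}(iii) and \eqref{eq:X},
\[
\abs{B+\xi B}\le\frac{2M^{10}Q}K<\frac{Q^2}{64K^2}\le\abs B^2.
\]
Hence $b_1+\xi b_4=b_2+\xi b_3$ for two distinct pairs $(b_1,b_4),(b_2,b_3)\in B^2$. Necessarily $b_3\ne b_4$, and so $\xi\in G$. Thus $G$ is a subring of $\F_q$ containing $1$, and therefore a subfield.

The inclusion $X\subseteq G$ and Lemma~\ref{lem:N}(iii) with $T=M^4$ give
\[
\frac Q{8K}\le\abs G\le2^{13}K^{15}Q.
\]
Since $Q>2^{26}K^{31}$, the upper bound gives $\abs G^2<Q^3/K=q$. Since $Q>2^{12}K^3$, the lower bound gives $\abs G^4>Q^3/K=q$. As $q$ is a power of $\abs G$, we conclude that $q=\abs G^3$.
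\end{proof}

\subsection*{The plane}

\begin{lemma}[Concentration on a plane]\label{lem:local}
Suppose that $X$ lies in a subfield $G$ of order $s=q^{1/3}$. Then there are a two-dimensional $G$-subspace $V\subseteq\F_q$ and an element $b\in A$ with
\[
\abs{(A-b)\cap V}\ge\frac{s^2}{8K}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:X},
\[
\frac n8\le\sum_{\xi\in G}w(\xi)=\sum_{t\ne0}\phi(t)\sum_{\xi\in G}\phi(\xi t).
\]
Since $\sum_t\phi(t)=Q$, the inner sum is at least $n/(8Q)$ for some $t\ne0$. For this $t$, let
\[
V=\{x\in\F_q:\psi(\xi tx)=1\text{ for all }\xi\in G\}
\]
be the annihilator of $tG$. It is a $G$-subspace with $q/s=s^2$ elements. Orthogonality of characters on $G$ gives
\[
\frac n{8Q}\le\frac1{n^2}\sum_{a,b\in A}\sum_{\xi\in G}\psi\bigl(\xi t(a-b)\bigr)
=\frac s{n^2}\sum_{b\in A}\abs{(A-b)\cap V}.
\]
So some $b\in A$ satisfies $\abs{(A-b)\cap V}\ge n^2/(8Qs)=s^2/(8K)$.
\end{proof}

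\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $n=\abs A\ge2q^{81/122}$ and $\abs{(A-A)(A-A)}\le q/2$. Translating $A$ does not change $A-A$, so we may assume $0\in A$, and Section~\ref{sec:structure} applies. We have $K\ge1$ by Lemma~\ref{lem:key}, and
\[
\frac Q{K^{41}}=\frac{n^{122}}{q^{81}}\ge2^{122}.
\]
By Proposition~\ref{prop:field}, $X$ lies in a subfield $G$ of order $s=q^{1/3}$. Moreover, $s\ge\abs X\ge Q/(8K)>(16K)^4$. Lemma~\ref{lem:local} therefore gives a subset $A_0=(A-b)\cap V$ of a two-dimensional $G$-subspace with
\[
\abs{A_0}\ge\frac{s^2}{8K}>2s^{7/4}.
\]
Since $A_0-A_0\subseteq A-A$, Lemma~\ref{lem:plane} shows that $\abs{(A-A)(A-A)}>q/2$, a contradiction.
\end{proof}

\end{document}
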